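\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\Eco}{\mathsf{E}}
\newcommand{\seq}{\mathsf{s}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Metr}{\mathbf{Metr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A connected economical metric on the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D05; 54D55; 54E35; 54E50; 54B30}
\keywords{Economical metric, nonseparably connected space, Hilbert cube, sequential space, monotone quotient map}

\begin{document}

\begin{abstract}
A metric is {\em economical} if it takes at most $\dens(A)$ values on every infinite subspace $A$. We define by an explicit formula a complete economical metric that makes the set $[0,1]^\w$ connected. This leads to a short self-contained proof of the theorem of Banakh, Vovk and W\'ojcik that every (connected) sequential space is a monotone quotient of a (connected) economical complete metric space. The construction is functorial and involves neither iteration nor inverse limits.
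\end{abstract}

\maketitle

\section{Introduction}

Morayne and W\'ojcik asked in \cite[Problem 2]{MW} whether a complete metric space with more than one point can be {\em nonseparably connected}, that is, connected but without non-degenerate separable connected subspaces. Incomplete examples had been found by Pol \cite{Pol} in 1975, by Simon \cite{Sim} in 2001, and by Morayne and W\'ojcik \cite{MW} in 2008.

Banakh, Vovk and W\'ojcik \cite{BVW} answered the question by means of economical metrics. A metric $d$ is {\em economical} if $|d(A\times A)|\le\dens(A)$ for all infinite subspaces $A$, where $\dens(A)$ is the least cardinality of a dense subset of $A$. Such a metric takes countably many values on a separable set, so it vanishes on every separable connected set.

The aim of this paper is to give a simple proof of the main result of \cite{BVW}, stated below. A map is {\em monotone} if its fibers are connected. No separation axioms are assumed.

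\begin{theorem}[Banakh, Vovk, W\'ojcik]\label{main}
For every sequential topological space $X$ there are an economical complete metric space $\Eco X$ and a monotone quotient surjection $\xi_X:\Eco X\to X$. If $X$ is connected, then so is $\Eco X$.
\end{theorem}

In \cite{BVW} the space $X$ is first replaced by a premetric space. Over it one builds a ``cobweb'' inside a complete metric graph, then the cobweb over this cobweb, and so on. The required space is the inverse limit, and its connectedness rests on Puzio's theorems \cite{Puzio} about inverse sequences with monotone hereditarily quotient bonding maps. The shorter accounts \cite{BVW1} and \cite{BVW2}, which treat narrower classes of spaces, also iterate cobwebs and appeal to \cite{Puzio}.

We replace this tower of spaces by one metric on the set $[0,1]^\w$. Call the $n$-th coordinate of a sequence $u$ {\em free} if
$$(u_n,u_{n+1},u_{n+2})=(t,t,0)\quad\mbox{for some }t,$$
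and {\em locked} otherwise. In our metric, points approaching $u$ must eventually agree with $u$ in each locked coordinate. Every non-zero term of $u$ occurs in some locked position, and this makes the metric economical. Every coordinate can be set free by changing the next two, and this makes the space connected. The details are in Section~\ref{cube}.

Theorem~\ref{main} is proved in Section~\ref{resolution}, see Theorem~\ref{res}. Our space $\Eco X$ is a subspace of the product of the cube and two hedgehogs. Section~\ref{functor}, which is not needed for Theorem~\ref{main}, shows that this construction is functorial and has the remaining properties listed in \cite[Theorem 9.1]{BVW}.

The proofs use no results of the cited papers, but they do borrow some ideas. Assembling a sequential space from its convergent sequences goes back to Franklin \cite{Fr}. From \cite{BVW} we take the use of a maximum in the product metric, the counting of values of locally constant functions, and the shortened edges of a cobweb, which reappear as the condition $r\le u_0$ in Section~\ref{resolution}. The nested sets in Proposition~\ref{connected} are a standard device, here taking the place of \cite{Puzio}. The new ingredient, to the best of our knowledge, is the metric on the cube.

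\section{The economical cube}\label{cube}

For a set $T$, let $e_\tau$, $\tau\in T$, be the unit vectors of the Banach space $\ell_1(T)$. Their non-negative multiples form the usual {\em hedgehog} over $T$, in which
\begin{equation}\label{hedgehog}
\|te_\tau-t'e_{\tau'}\|=\begin{cases}|t-t'|&\mbox{if $\tau=\tau'$},\\ t+t'&\mbox{if $\tau\ne\tau'$}.\end{cases}
\end{equation}
The next lemma is immediate from this formula.

\begin{lemma}\label{spines}
Let $\tau_k\in T$, $t_k\ge0$ and $t_k\to t$. If $t=0$, then $t_ke_{\tau_k}\to0$. If $t>0$, then $(t_ke_{\tau_k})$ is a Cauchy sequence if and only if $\tau_k$ is eventually equal to some $\tau$, and in this case it converges to $te_\tau$.
\end{lemma}

For $u,v\in[0,1]^\w$ and $n\in\w=\{0,1,2,\dots\}$ put
$$w_n(u)=|u_n-u_{n+1}|+u_{n+2},\qquad h_n(u)=w_n(u)\,e_{u_n}\in\ell_1([0,1]),$$
and
$$d(u,v)=\max_{n\in\w}2^{-n}\big(|u_n-v_n|+\|h_n(u)-h_n(v)\|\big).$$
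The expressions in parentheses are pseudometrics bounded by $5$. Hence the maximum is attained and $d$ is a metric. Moreover, $d(u^k,u)\to0$ if and only if $u^k_n\to u_n$ and $h_n(u^k)\to h_n(u)$ for every $n$.

We denote the metric space $([0,1]^\w,d)$ by $K$ and call it the {\em economical cube}. Note that the $n$-th coordinate of $u$ is locked exactly when $w_n(u)>0$.

\begin{proposition}\label{complete}
The space $K$ is complete. A sequence $(u^k)$ converges to $u$ in $K$ if and only if for every $n\in\w$
\begin{enumerate}
\item $u^k_n\to u_n$, and
\item if $w_n(u)>0$, then $u^k_n=u_n$ for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $u^k\to u$ coordinatewise, and fix $n$. Since $w_n(u^k)\to w_n(u)$, Lemma~\ref{spines} applies. If $w_n(u)=0$, then $h_n(u^k)\to0=h_n(u)$. If $w_n(u)>0$, then $(h_n(u^k))_k$ is Cauchy if and only if $u^k_n$ is eventually constant. The constant must be $u_n$, and then $h_n(u^k)\to h_n(u)$. This proves the criterion. It also proves completeness, because a Cauchy sequence $(u^k)$ in $K$ has a coordinatewise limit and all the sequences $(h_n(u^k))_k$ are Cauchy.
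\end{proof}

For $B\subset K$, let $L(B)\subset\IR$ be the linear span over $\IQ$ of the number $1$ and all coordinates of all points of $B$. Clearly $|L(B)|\le|B|+\aleph_0$.

\begin{proposition}\label{economical}
If $u,v$ lie in the closure of a set $B\subset K$, then $L(B)$ contains all coordinates of $u$ and $v$, and the distance $d(u,v)$. Consequently, $K$ is economical.
\end{proposition}

\begin{proof}
Let $u_n\ne0$. If $w_n(u)=0$, then $u_{n+1}=u_n$ and $u_{n+2}=0$, whence $w_{n+1}(u)\ge u_n>0$. So in any case $u_n=u_m$ for some $m$ with $w_m(u)>0$. As $u$ is the limit of a sequence in $B$, Proposition~\ref{complete} gives a point $b\in B$ with $b_m=u_m$. Thus $L(B)$ contains the coordinates of $u$, and likewise those of $v$. By (\ref{hedgehog}) and the definition of $d$, the number $d(u,v)$ is a rational linear combination of finitely many of these coordinates.

In particular, if $B$ is dense in an infinite set $A\subset K$, then $B$ is infinite and $|d(A\times A)|\le|L(B)|\le|B|$.
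\end{proof}

\begin{proposition}\label{connected}
For every interval $J\subset[0,1]$ the subspace $K_J=\{u\in K:u_0\in J\}$ is connected. In particular, $K$ is connected.
\end{proposition}

\begin{proof}
Suppose that $\chi:K_J\to\{0,1\}$ is continuous and not constant. For a finite sequence $\sigma$, let $[\sigma]$ be the set of points of $K_J$ that begin with $\sigma$. We say that $\sigma$ is {\em split} if $\chi$ takes both values on $[\sigma]$. The empty sequence is split.

We claim that each split sequence $\sigma$, of length $n$ say, has a split extension $(\sigma,t)$. Let $I=J$ if $n=0$ and $I=[0,1]$ otherwise. If the claim fails, then for every $t\in I$ the function $\chi$ takes a single value $c(t)$ on $[\sigma,t]$. If $t_k\to t$ in $I$, then
$$(\sigma,t_k,t,0,0,\dots)\longrightarrow(\sigma,t,t,0,0,\dots)\quad\mbox{in }K_J$$
by Proposition~\ref{complete}: only the $n$-th coordinate varies, and $w_n$ vanishes at the limit. Hence $c(t_k)\to c(t)$. So $c:I\to\{0,1\}$ is continuous and therefore constant, which is impossible as $\sigma$ is split.

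By the claim, there is a point $u\in K_J$ all of whose initial segments are split. For every $k$ choose $u^k\in[u_0,\dots,u_k]$ with $\chi(u^k)\ne\chi(u)$. Then $u^k\to u$ by Proposition~\ref{complete}, contrary to the continuity of $\chi$.
\end{proof}

Thus $K$ is already a nonseparably connected complete metric space.

\section{The economical resolution of a topological space}\label{resolution}

Let $X$ be a topological space and $S=\{0\}\cup\{\frac1n:n\in\IN\}\subset\IR$. The set $C(S,X)$ of continuous maps $s:S\to X$ is the set of convergent sequences in $X$, each with a chosen limit $s(0)$. A set $F\subset X$ is {\em sequentially closed} if $s(0)\in F$ whenever $s\in C(S,X)$ and $s(S\setminus\{0\})\subset F$. The space $X$ is {\em sequential} if all such sets are closed.

We call a triple $(u,s,x)\in K\times C(S,X)\times X$ {\em admissible} if
$$x=s(r)\quad\mbox{for some $r\in S$ with $r\le u_0$},$$
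and assign to such a triple the point
$$\la u,s,x\ra=\big(u,\;u_0e_x,\;(1-u_0)e_s\big)\in K\times\ell_1(X)\times\ell_1(C(S,X)).$$
Let $\Eco X$ be the set of all these points, with the sum of the metrics of the three factors. Define
$$\xi_X:\Eco X\to X,\qquad\xi_X:\la u,s,x\ra\mapsto x.$$
This map is well-defined. Indeed, if $u_0>0$, then the second component determines $x$. If $u_0=0$, then the third component determines $s$, and $x=s(0)$.

The following theorem contains Theorem~\ref{main}.

\begin{theorem}\label{res}
Let $X$ be a topological space. Then:
\begin{enumerate}
\item the metric space $\Eco X$ is economical;
\item the space $\Eco X$ is complete and the map $\xi_X$ is continuous;
\item the fibers of $\xi_X$ are non-empty and connected;
\item for each $s\in C(S,X)$ there is $\hat s\in C(S,\Eco X)$ with $\xi_X\circ\hat s=s$;
\item if $X$ is sequential, then $\xi_X$ is quotient, and if $X$ is also connected, then $\Eco X$ is connected.
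\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $D$ be dense in an infinite set $A\subset\Eco X$, and let $B$ be the projection of $D$ to $K$. The projection of $A$ lies in the closure of $B$. By Proposition~\ref{economical} and (\ref{hedgehog}), all three summands of the distance between two points of $A$ belong to $L(B)$. So the metric takes at most $|L(B)|\le|D|$ values on $A$.
\smallskip

2. Let $a_k=\la u^k,s_k,x_k\ra$ be a Cauchy sequence, with $x_k=s_k(r_k)$ and $r_k\le u^k_0$. Both assertions follow once we show that $(a_k)$ has a limit $a\in\Eco X$ and that $x_k\to\xi_X(a)$.

By Proposition~\ref{complete}, $(u^k)$ converges to some $u\in K$. By Lemma~\ref{spines}, $x_k$ is eventually equal to some $x$ if $u_0>0$, and $s_k$ is eventually equal to some $s$ if $u_0<1$. The same lemma identifies the limit in each of three cases.
\begin{itemize}
\item If $u_0=0$, then $a_k\to\la u,s,s(0)\ra$. Also $x_k\to s(0)$, since $r_k\to0$.
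\item If $u_0=1$, then $a_k\to\la u,\bar x,x\ra$, where $\bar x:S\to\{x\}$ is the constant map.
\item If $0<u_0<1$, then only finitely many points of $S$ exceed $u_0$, so $r_k\le u_0$ for large $k$. Hence $(u,s,x)$ is admissible and $a_k\to\la u,s,x\ra$.
\end{itemize}
\smallskip

3. Fix $x\in X$. The fiber $\xi_X^{-1}(x)$ is the union of the sets
$$\{\la u,s,x\ra:u\in K_{[r,1]}\}$$
over all pairs $(s,r)\in C(S,X)\times S$ with $s(r)=x$. One such pair is $(\bar x,0)$. Each of these sets is a continuous image of $K_{[r,1]}$, so it is connected by Proposition~\ref{connected}. All of them contain the point $\big((1,1,\dots),e_x,0\big)$, so their union is connected.
\smallskip

4. For $r\in S$ put $\hat s(r)=\la(r,0,0,\dots),s,s(r)\ra$. Continuity needs checking only at $r=0$. As $r\to0$, the first component tends to $(0,0,\dots)$ by Proposition~\ref{complete}, since every $w_n$ vanishes at that point. The other two components, $re_{s(r)}$ and $(1-r)e_s$, tend to $0$ and $e_s$. Thus $\hat s(r)\to\hat s(0)$.
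\smallskip

5. Suppose that $F\subset X$ has closed preimage. If $s\in C(S,X)$ maps $S\setminus\{0\}$ into $F$, then $\hat s$ maps $S\setminus\{0\}$, and hence also $0$, into $\xi_X^{-1}(F)$. So $s(0)\in F$. Thus $F$ is sequentially closed and therefore closed, which shows that $\xi_X$ is quotient.

Finally, a continuous function $\chi:\Eco X\to\{0,1\}$ is constant on the fibers by item (3), so $\chi=g\circ\xi_X$ for some $g:X\to\{0,1\}$. As $\xi_X$ is quotient, $g$ is continuous. If $X$ is connected, then $g$ and $\chi$ are constant.
\end{proof}

\section{The resolution as a functor}\label{functor}

For a continuous map $f:X\to Y$ put
$$\Eco f:\Eco X\to\Eco Y,\qquad\Eco f:\la u,s,x\ra\mapsto\la u,f\circ s,f(x)\ra.$$
Admissible triples go to admissible triples. The map $\Eco f$ is well-defined and non-expanding, because it acts as the identity on $K$, and on the other two factors as the linear operators $e_x\mapsto e_{f(x)}$ and $e_s\mapsto e_{f\circ s}$, of norm at most $1$. The formula respects identities and compositions, and gives $\xi_Y\circ\Eco f=f\circ\xi_X$. This proves:

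\begin{proposition}
$\Eco$ is a functor from the category $\Top$ of topological spaces to the category $\Metr$ of metric spaces with non-expanding maps, and the maps $\xi_X$ are natural.
\end{proposition}

It remains to recover the other assertions of \cite[Theorem 9.1]{BVW}. Let $\seq X$ be the set $X$ with the topology whose closed sets are the sequentially closed subsets of $X$. A space is {\em Fr\'echet--Urysohn} if every point in the closure of a set is a limit of a sequence from that set. A surjection $f:Z\to X$ is {\em hereditarily quotient} if its restriction $f^{-1}(Y)\to Y$ is quotient for all $Y\subset X$.

\begin{proposition}
Let $X$ be a topological space. Then:
\begin{enumerate}
\item $|\Eco X|\le\mathfrak c\cdot|X|^\w$;
\item $\xi_X$ is monotone and quotient as a map onto $\seq X$;
\item $\Eco X$ is connected exactly when $\seq X$ is connected;
\item $\xi_X:\Eco X\to X$ is quotient exactly when $X$ is sequential;
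\item $\xi_X:\Eco X\to X$ is hereditarily quotient exactly when $X$ is Fr\'echet--Urysohn;
\item $\Eco X$ is covered by open sets $U$ such that $\xi_X(U)\subset s(S)$ for some $s\in C(S,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. There are at most $\mathfrak c\cdot|X|^\w$ admissible triples.
\smallskip

2--4. We saw in the proof of Theorem~\ref{res}(5) that a set with closed preimage is sequentially closed. Conversely, by continuity, the preimage of a sequentially closed set is sequentially closed in the metric space $\Eco X$, hence closed. So the quotient topology induced by $\xi_X$ is that of $\seq X$. With Theorem~\ref{res}(3), this gives (2) and (4). Item (3) follows from (2) as in Theorem~\ref{res}(5).
\smallskip

5. For $Y\subset X$, the restriction $\xi_X^{-1}(Y)\to Y$ is again a continuous surjection from a metric space along which convergent sequences lift. By the preceding argument it is quotient exactly when $Y$ is sequential. Subspaces of a Fr\'echet--Urysohn space are clearly sequential. Conversely, let $x\in\bar A\setminus A$. If $A\cup\{x\}$ is sequential, then $A$ is not sequentially closed in it, so a sequence from $A$ converges to $x$.
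\smallskip

6. For $x\in X$, the points of $\Eco X$ with a positive coefficient at $e_x$ form an open set, which is mapped to $\{x\}=\bar x(S)$. For $s\in C(S,X)$, the points with a positive coefficient at $e_s$ form an open set, which is mapped into $s(S)$. These sets cover $\Eco X$.
\end{proof}

\end{document}
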